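# A pigeonhole proof that Littlestone dimension is at most exponential in its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatami and Lalov proved that a concept class of dual Littlestone dimension $d$ has Littlestone dimension at most $\frac32\cdot 9^d$. We give a short, self-contained proof of the slightly stronger bound $9^d$. We walk down a shattered tree by an explicit rule and show that the nodes we reach receive distinct ternary words of length $2d$. No Ramsey lemma is needed. Counting the words more carefully gives $O(9^d/\sqrt d)$.

## 1. Introduction

Let $\mathcal H\subseteq\{0,1\}^{\mathcal X}$. Consider a complete binary tree in which each internal node carries a point of $\mathcal X$ and has two outgoing edges, labeled $0$ and $1$. A path from the root reads off a sequence of *examples* $(x,y)$, where $x$ is the point at a node and $y$ is the label of the edge taken there. The tree is *shattered* by $\mathcal H$ if every root-to-leaf path is *consistent* with some $h\in\mathcal H$, meaning that $h(x)=y$ for all its examples.

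The *Littlestone dimension* $\operatorname{Ldim}(\mathcal H)$ is the supremum of the depths of shattered trees, with $\operatorname{Ldim}(\emptyset)=-1$ [6]. Each point $x$ defines a function $x^*$ on $\mathcal H$ by $x^*(h)=h(x)$. The *dual Littlestone dimension* is
$$d=\operatorname{Ldim}^*(\mathcal H)=\operatorname{Ldim}\{x^*:x\in\mathcal X\}.$$

**Known results.** By Shelah's unstable formula theorem [9], the two dimensions are finite together. The bounds of Hodges [4] give $\operatorname{Ldim}(\mathcal H)\le 2^{2^{O(d)}}$ (see [2, Corollary 3.6]), and Malliaris and Moran [7] asked whether this is optimal. Hatami and Lalov [3] first proved $2^{O(d^2)}$. They then presented the best bound known so far,
$$\operatorname{Ldim}(\mathcal H)\le \frac{3^{2d+1}-1}{2}<\frac32\cdot 9^d,$$
with a proof that they credit to ChatGPT, prompted by Yuval Filmus. We know of no other proof of a single-exponential bound. The class of all functions on $2^d$ points shows that exponential growth is necessary.

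**What is new.** Our main contribution is a simpler proof, which also removes the factor $\frac32$.

**Theorem 1.** *Every class $\mathcal H\subseteq\{0,1\}^{\mathcal X}$ satisfies $\operatorname{Ldim}(\mathcal H)\le 9^{\operatorname{Ldim}^*(\mathcal H)}$.*

The proof in [3] quotes a Ramsey lemma for two-colored trees and uses it to prove a path lemma, by induction along the recurrence $N_{j+1}=3N_j-1$. Each step applies the induction hypothesis to the top of the tree and to an embedded monochromatic subtree, splices the two resulting paths, and distinguishes two cases.

Our proof has no Ramsey lemma, embedded trees, recurrence or case analysis. It follows a single explicit path, and $9^d=3^{2d}$ arises as the number of signatures available to its nodes. Apart from monotonicity, the only fact about Littlestone dimension that it uses is the one-line observation $(*)$ below.

The whole proof is in Section 2. Section 3 is a separate supplement, which shows that the same signatures give the asymptotically better bound $O(9^d/\sqrt d)$. We do not improve the base $9$.

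**Credit.** Observation $(*)$ is Littlestone's [6]. Two ideas come from [3]: measuring a sample by the sum of the dual dimensions of its two label classes, and splitting these classes by a hypothesis consistent with an initial segment. The use of distinct signatures is in the spirit of Seidenberg's proof of the Erdős–Szekeres theorem [8]. Predictors built from hypotheses consistent with prefixes of a sample also appear in [1, 5], where they are combined by voting. We use no results from those papers.

## 2. Proof of Theorem 1

We may assume that $d<\infty$ and that $\mathcal H$ shatters a tree of depth $n\ge1$. We must show that $n\le 9^d$.

**Rank and weight.** The *rank* of a set $A\subseteq\mathcal X$ is $r(A)=\operatorname{Ldim}\{x^*:x\in A\}$. Rank is monotone, $r(\mathcal X)=d$, and $r(A)\ge0$ exactly when $A\neq\emptyset$. For $A\ne\emptyset$ and $h\in\mathcal H$,
$$\text{at most one of } A\cap h^{-1}(0) \text{ and } A\cap h^{-1}(1) \text{ has rank } r(A). \tag{$*$}$$
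Otherwise, joining their shattered trees under the root $h$ would give a tree of depth $r(A)+1$ shattered by $\{x^*:x\in A\}$.

A *sample* $S$ is a finite sequence of examples consistent with some member of $\mathcal H$. Let $S^b$ be the set of points labeled $b$ in $S$. The *weight* of $S$ is
$$w(S)=r(S^0)+r(S^1).$$
Call $S$ *mixed* if both labels occur in it. A mixed sample has $0\le w(S)\le 2d-1$. Indeed, by $(*)$ applied to $\mathcal X$ and a hypothesis consistent with $S$, the sets $S^0$ and $S^1$ cannot both have rank $d$.

**Filtering.** The *core* of $S$ is its shortest prefix of weight $w(S)$. Choose $h_S\in\mathcal H$ consistent with the core, in a way that depends only on the core. For $x\in\mathcal X$, let $S[x]$ be the subsequence of $S$ formed by the examples $(z,b)$ with $h_S(z)=h_S(x)$.

**Claim.** *Let $S$ be mixed and let $c=h_S(x)$. Passing from $S$ to $S[x]$ preserves $r(S^c)$ and strictly lowers $r(S^{1-c})$. In particular, $S[x]$ is nonempty and $w(S[x])<w(S)$.*

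*Proof.* The core $C$ has the same weight as $S$, so monotonicity gives $r(C^b)=r(S^b)$ for both $b$. The set $S^b\cap h_S^{-1}(b)$ contains $C^b$, so it has rank $r(S^b)$. By $(*)$, the set $S^b\cap h_S^{-1}(1-b)$ has smaller rank. The claim follows, since $S[x]^b=S^b\cap h_S^{-1}(c)$. $\square$

**The path.** Put an arbitrary point at each leaf of the tree, so that every node carries a point. Leave the root by either edge. On reaching a node with point $x$, let $S_0$ be the sample read along the path so far, and set
$$S_{i+1}=S_i[x]\qquad\text{as long as } S_i \text{ is mixed.}$$
By the Claim, this stops at a nonempty sample $S_k$, with $k\ge0$, in which only one label occurs. Unless the node is a leaf, *leave it by the edge with the other label*.

The *signature* of the node is the list of pairs
$$\bigl(w(S_i),\,h_{S_i}(x)\bigr),\qquad 0\le i<k.$$
The weights in this list strictly decrease. So a signature is determined by saying, for each of $0,1,\dots,2d-1$, whether that weight is absent, paired with $0$, or paired with $1$. Hence there are at most $3^{2d}$ signatures.

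**The signatures are distinct.** Suppose that two nodes of the path have the same signature, of length $k$. Let the earlier node have point $x$ and samples $S_0,\dots,S_k$, and let $y$ be the label of the edge taken from it. Let the later node have point $x'$ and samples $T_0,\dots,T_k$. We show that, for $0\le i\le k$,
$$S_i \text{ followed by } (x,y) \text{ is a prefix of } T_i.$$

This is clear for $i=0$. Suppose it holds for some $i<k$. Then $S_i$ is a prefix of $T_i$ of the same weight, so they have the same core and the same hypothesis $h=h_{S_i}=h_{T_i}$. Equality of the signatures also gives $h(x)=h(x')$. Thus $S_i$ and $T_i$ are filtered by the same test, and $(x,y)$ passes this test. So the statement holds for $i+1$.

For $i=k$, it says that $T_k$ contains both $S_k$ and $(x,y)$. By the choice of $y$, this makes $T_k$ mixed. But the filtering stopped at $T_k$, a contradiction.

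The $n$ non-root nodes of the path therefore have distinct signatures, and $n\le 3^{2d}=9^d$. $\blacksquare$

*Remark.* Filtering can be viewed as an online learner that predicts the surviving label, and our path is the one on which this learner is always wrong. The core is large enough that every filtering step lowers the weight. It also stays unchanged when examples are appended, unless the weight goes up.

## 3. A sharper count

**Theorem 2.** *If $1\le d=\operatorname{Ldim}^*(\mathcal H)<\infty$, then $\operatorname{Ldim}(\mathcal H)=O(9^d/\sqrt d)$, with an absolute implied constant.*

*Proof.* To each non-root node of the path in Section 2, attach the sequence of pairs
$$\bigl(r(S_i^0),\,r(S_i^1)\bigr)\in\{-1,0,\dots,d\}^2,\qquad 0\le i\le k.$$
By the Claim, each step lowers exactly one coordinate, and the unchanged coordinate tells us $h_{S_i}(x)$. So this sequence determines the signature, and the $n$ nodes have distinct sequences.

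Consider the sequences in which the first coordinate drops $a$ times and the second drops $b$ times. Each is determined by the $a+1$ values of the first coordinate, the $b+1$ values of the second, and the order of the two kinds of step.

Put $N=2d+4$. Vandermonde's identity and the standard bound $\binom ka\le 2^k/\sqrt{k+1}$ give
$$
n\le\sum_{a,b\ge0}\binom{d+2}{a+1}\binom{d+2}{b+1}\binom{a+b}{a}
\le\sum_{k\ge0}\binom{N}{k+2}\frac{2^k}{\sqrt{k+1}}
\le\sum_{j=0}^N\binom Nj\frac{2^j}{\sqrt{j+1}}.
$$
The last step substitutes $j=k+2$ and uses $4\sqrt{j-1}\ge\sqrt{j+1}$ for $j\ge2$. By Cauchy–Schwarz,
$$
n^2\le\left(\sum_{j=0}^N\binom Nj2^j\right)\left(\sum_{j=0}^N\binom Nj\frac{2^j}{j+1}\right)
=3^N\cdot\frac{3^{N+1}-1}{2(N+1)}.
$$
Hence $n=O(3^N/\sqrt N)=O(9^d/\sqrt d)$. $\blacksquare$
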